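\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Multi-Dimensional Backward Stochastic Differential Equations of Symmetrically Quadratic Generators: A Sharp Criterion for Global Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markovian systems of BSDEs whose generator is an isotropic quadratic form in the second unknown and treats all components alike. Such a generator is described by four real numbers $a,b,c,\gamma$. For a scalar Brownian motion and an even number of equations, we prove that a bounded solution exists for all smooth bounded data if and only if $bc\ge\min\{0,ac\}$. The same criterion holds in every Brownian dimension when $bc\le0$. Whenever it fails, we construct a smooth periodic running term for which the solution with zero terminal value explodes in finite time. As an application, we find the exact parameter range in which a classical two-player game with quadratic costs has a Nash equilibrium.
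\end{abstract}

AMS Subject Classification: 60H10; 35K59; 35B44; 91A15

Keywords: Quadratic BSDE system, BMO martingale, finite-time explosion, viscous profile, Nash equilibrium

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$, with augmented natural filtration $(\F_t)$. This paper is about the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\varphi(W_T)+\int_t^T\big[g(Z_s)+h(s,W_s)\big]\,ds-\int_t^TZ_s\,dW_s,\qquad t\in[0,T].
\end{equation}
The unknown $(Y,Z)$ takes values in $\R^n\times\R^{n\times d}$ with $n\ge2$, the data $\varphi$ and $h$ are smooth and bounded, and $g$ is quadratic. We ask which generators $g$ allow \eqref{bsde} to be solved for all such data.

Quadratic BSDEs go back to Bismut's stochastic Riccati equation \cite{Bis}. The Lipschitz theory is due to Pardoux and Peng \cite{PP}, and the scalar quadratic theory to Kobylanski \cite{Ko} and Briand and Hu \cite{BH}. Quadratic systems appear in Peng's list of open problems \cite{Pe}. Tevzadze \cite{Te} solved them for small data. Large data were reached by Cheridito and Nam \cite{CN} for special structures, and by Hu and Tang \cite{HT} for diagonally quadratic generators, in which the components interact only through terms of lower order. Quadratic interaction is allowed in the Markovian theory of Xing and \v Zitkovi\'c \cite{XZ}, which builds on Bensoussan and Frehse \cite{BF1,BF2}. It is also allowed in the non-Markovian results \cite{HR,JZ,FHT,Wa}. These existence theorems give sufficient conditions.

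On the negative side there are particular examples. That of Frei and dos Reis \cite{FR} relies on an irregular terminal value: its generator is triangular, so for smooth Markovian data the two equations can be solved one after the other. The singularities of the harmonic map flow \cite{CDY} involve a generator depending on $Y$. Those of the complex Burgers equation \cite{PS} come from an exact linearization. Between these examples and the sufficient conditions lie many natural systems, Nash systems among them.

We determine the boundary for systems whose components are interchangeable. Write $z^i$ for the $i$th row of $z$, and set
\[
\bar z:=\frac1n\sum_{j=1}^nz^j,\qquad \hat z^i:=z^i-\bar z,\qquad [z]^2:=\frac1n\sum_{j=1}^n|\hat z^j|^2 .
\]
Suppose that each $g^i$ is a linear combination of the inner products $z^j\cdot z^l$, and that $g$ commutes with permutations of the components. Then
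\begin{equation}\label{gen}
g^i(z)=a|\bar z|^2+b\,\bar z\cdot\hat z^i+c[z]^2+\gamma\big(|\hat z^i|^2-[z]^2\big),\qquad i=1,\dots,n,
\end{equation}
for some real $a,b,c,\gamma$. We call such a generator \emph{symmetrically quadratic}. For even $n$ we prove that, if $d=1$ or $bc\le 0$, then \eqref{bsde} has a bounded solution for all smooth bounded data \emph{if and only if}
\begin{equation}\label{crit}
bc\ \ge\ \min\{0,\,ac\}.
\end{equation}
The inequality $bc\ge ac$ yields a maximum principle. The inequality $bc\ge0$ says that the Jacobian of the reduced flux $(p,q)\mapsto(ap^2+cq^2,\,bpq)$ has only real eigenvalues. So the necessity of \eqref{crit} means that, apart from a maximum principle and hyperbolicity, nothing prevents explosion in this class.

Here are two consequences. First, add an off-diagonal quadratic term to the simplest generator of \cite{HT}:
\[
g^1(z)=\lambda_1|z^1|^2+\lambda_2|z^2|^2,\qquad g^2(z)=\lambda_1|z^2|^2+\lambda_2|z^1|^2 .
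\]
Then $a=c=\lambda_1+\lambda_2$ and $b=2(\lambda_1-\lambda_2)$. For $d=1$, global solvability holds exactly when the diagonal dominates, that is, when $|\lambda_2|\le|\lambda_1|$. Second, the game with cooperation and hindrance studied in \cite{BF1} and \cite[Proposition 3.6]{XZ} has a parameter $\theta\ne\pm1$, which those existence results restrict. Once running costs may depend on time, we show that the range to be excluded is exactly $1/2<\theta<1$, in every dimension.

The main new result is the explosion, Theorem \ref{thm:expl}. A peak of the mean $\bar Y$ squeezes the differences $Y^i-Y^j$ into a thin layer, and the layer feeds the peak. This balance is realized by an explicit profile, whose steepness $k$ is arbitrary by scaling. We let $k$ tend to infinity faster than any inverse power of the remaining time. Measured on the time scale $k^{-2}$ of the layer, this change is very slow, and the error can be corrected to all orders. The remainder is smooth and is taken as $h$. This last device is also used in recent constructions of forced singularities in fluids; see \cite{LR} and its references. The positive result, Theorem \ref{thm:glob}, uses known ideas: Lyapunov estimates as in \cite{BF2,XZ}, rescaling with a Liouville theorem, and the energy method. It overlaps with \cite{XZ}, and we give a short complete proof.

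Three questions are not settled here: the case $d\ge2$ with $0<bc<ac$; the necessity of \eqref{crit} when $n$ is odd and $\gamma\neq0$; and whether explosion always occurs already with $h=0$.

Section 2 contains the BMO estimates, a uniqueness lemma and the main statements. The global solution is obtained in Section 3 and the exploding solution in Section 4. Section 5 treats the game.

\section{Preliminaries and statement of main results}

We write $C_b^\infty$ for the smooth functions which are bounded together with each derivative. The standing assumptions are the following.

\medskip
$(\mathscr A1)$ The generator $g$ has the form \eqref{gen}.

$(\mathscr A2)$ $\varphi\in C_b^\infty(\R^d;\R^n)$ and $h\in C_b^\infty([0,T]\times\R^d;\R^n)$.
\medskip

A \emph{bounded solution} of \eqref{bsde} is an adapted pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and essentially bounded and $\int_0^T|Z_s|^2ds<\infty$ a.s. It need not be Markovian. Bars and hats are used for vectors in $\R^n$ as for matrices.

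For a predictable process $Z$ on a bounded or unbounded interval $I$, put
\[
\|Z\|_P^2:=\sup_\tau\Big|E^{\F_\tau}\int_\tau^{\sup I}|Z_s|^2ds\Big|_\infty ,
\]
where $\tau$ runs over the stopping times in $I$. This is the squared BMO norm of $\int Z\,dW$. The next lemma holds in any filtration for which $W$ is a Brownian motion. See Kazamaki \cite[Chapters 2 and 3]{Ka}, and \cite[Lemma 2.4 of the 2014 preprint]{HT} for the dependence of the constant.

\begin{lem}\label{lem:kaz}
(i) For each stopping time $\tau$, $E^{\F_\tau}\big(\int_\tau^{\sup I}|Z_s|^2ds\big)^2\le2\|Z\|_P^4$.

(ii) Let $\|\beta\|_P\le K$. The stochastic exponential of $\int\beta\,dW$ is uniformly integrable and defines a probability $P^\beta$ equivalent to $P$, under which $W^\beta:=W-\int\beta\,ds$ is a Brownian motion. There is a constant $C$, depending only on $K$, such that $C^{-1}\|Z\|_P\le\|Z\|_{P^\beta}\le C\|Z\|_P$ for all $Z$.
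\end{lem}

Expectation under $P^\beta$ is denoted by $E_\beta$. We shall use the identities
\begin{equation}\label{ident}
\bar g(z)=a|\bar z|^2+c[z]^2,\qquad g^i(z)-g^n(z)=(z^i-z^n)\cdot\big(b\bar z+\gamma(\hat z^i+\hat z^n)\big),
\end{equation}
and the functions $\psi_\gamma(y):=\int_0^ye^{2\gamma r}dr$.

\begin{lem}\label{lem:bmo}
Let $dY=-(g(Z)+H)\,dt+Z\,dW$ on an interval $I$, in any filtration for which $W$ is a Brownian motion. If $|Y|\le K$ and $\int_I|H|\,dt\le K$, then $\|Z\|_P\le C$, where $C$ depends only on $g$ and $K$.
\end{lem}

\begin{proof}
Since $g(0)=0$, stopping preserves the hypotheses. By monotone convergence we may therefore suppose that $\int_I|Z|^2dt$ is bounded. Put $\beta:=b\bar Z+2\gamma\hat Z^n$. By \eqref{ident}, $g^i(Z)-g^n(Z)=\gamma|Z^i-Z^n|^2+(Z^i-Z^n)\cdot\beta$, so
\begin{equation}\label{mart}
d\psi_\gamma(Y^i-Y^n)=e^{2\gamma(Y^i-Y^n)}\big[(Z^i-Z^n)\,dW^\beta-(H^i-H^n)\,dt\big].
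\end{equation}
The stochastic integral in \eqref{mart} is bounded by a constant $C$. Hence $\|\hat Z\|_{P^\beta}\le C$.

Next, $d\bar Y=-(\Gamma+\bar H)\,dt+\bar Z\,dW^\beta$, where $\Gamma:=\bar g(Z)-\beta\cdot\bar Z$ satisfies $|\Gamma|\le C_1(|\bar Z|^2+|\hat Z|^2)$. With $\lambda:=2C_1+2$, the $P^\beta$-drift of $e^{\lambda\bar Y}$ is at least
\[
\lambda e^{\lambda\bar Y}\big(|\bar Z|^2-C_1|\hat Z|^2-|\bar H|\big).
\]
Therefore $\|Z\|_{P^\beta}\le C$. To return to $P$, apply Lemma \ref{lem:kaz}(ii) under $P^\beta$ with the kernel $-\beta$.
\end{proof}

The parabolic system associated with \eqref{bsde} is
\begin{equation}\label{pde}
\partial_tu+\tfrac12\Delta u+g(\nabla u)+h=0,\qquad u(T,\cdot)=\varphi .
\end{equation}
A \emph{smooth solution} on an interval ending at $T$ is one that belongs to $C_b^\infty(J\times\R^d)$ for every compact subinterval $J$. The standard local theory (a contraction in $C_b^1$ for Duhamel's formula, followed by parabolic regularity) gives a unique maximal smooth solution. Either it exists on $[0,T]$, or it exists on some $(t_*,T]$ with $t_*\ge0$ and has unbounded gradient there.

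\begin{lem}\label{lem:uniq}
Let $u$ be a smooth solution on $[t_1,T]$, and let $(Y,Z)$ be a bounded solution of \eqref{bsde}. Then $Y_t=u(t,W_t)$ and $Z_t=\nabla u(t,W_t)$ on $[t_1,T]$.
\end{lem}

\begin{proof}
Put $Z'_t:=\nabla u(t,W_t)$, $y_t:=Y_t-u(t,W_t)$ and $z:=Z-Z'$. The process $Z'$ is bounded, and $\|Z\|_P<\infty$ by Lemma \ref{lem:bmo}. It suffices to find $\varepsilon>0$, independent of $t_2$, such that $y_{t_2}=0$ implies $z=0$ on $I:=[t_2-\varepsilon,t_2]\cap[t_1,T]$, for then $y=0$ on $I$ too. All norms below are taken on $I$, and the constants do not depend on $t_2$ or on $\varepsilon\le1$.

Suppose that $x_t=\int_t^{t_2}(\beta\cdot\zeta+F)\,ds-\int_t^{t_2}\zeta\,dW$ with $\|\beta\|_P\le C$ and $\|\zeta\|_P<\infty$. Move the martingale to the left, square, and condition under $P^\beta$. By Lemma \ref{lem:kaz}(ii),
\begin{equation}\label{sq}
\|\zeta\|_P^2\le C\sup_\tau\Big|E_\beta^{\F_\tau}\Big(\int_\tau^{t_2}|F|\,ds\Big)^2\Big|_\infty .
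\end{equation}
We apply this three times.

For $x=y^i-y^n$, take $\beta=b\bar Z+\gamma(\hat Z^i+\hat Z^n)$. Then $|F|\le C(1+|Z|)$ by \eqref{ident}, and the Cauchy--Schwarz inequality gives $\|\hat z\|_P^2\le C\varepsilon$. Thus $\|\hat Z\|_P^2\le C\varepsilon$.

For $x=\bar y$, take $\beta=a(\bar Z+\bar Z')$. Then $|F|\le C(1+|\hat Z|^2)$, and Lemma \ref{lem:kaz} gives $\|\bar z\|_P^2\le C\varepsilon^2$. Thus $\|Z\|_P^2+\|Z'\|_P^2\le C\varepsilon$.

Finally, for $x=y^i$, take $\beta=0$. Then $|F|\le C(|Z|+|Z'|)|z|$. The Cauchy--Schwarz inequality and Lemma \ref{lem:kaz}(i) give $\|z\|_P^2\le C\varepsilon\|z\|_P^2$. So $z=0$ if $\varepsilon$ is small.
\end{proof}

We can now state our results.

\begin{thm}\label{thm:glob}
Assume $(\mathscr A1)$, $(\mathscr A2)$ and one of the following conditions:
\[
\text{(i) } bc\ge ac;\qquad\text{(ii) } b=0;\qquad\text{(iii) } d=1\text{ and }bc>0 .
\]
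Then \eqref{pde} has a smooth solution $u$ on $[0,T]$, and $(u(t,W_t),\nabla u(t,W_t))$ is the unique bounded solution of \eqref{bsde}.
\end{thm}

\begin{thm}\label{thm:expl}
Assume $(\mathscr A1)$, with $n$ even or $\gamma=0$, and
\[
bc<\min\{0,ac\}.
\]
Let $d\ge1$, $0\le t_*<T$ and $\varphi=0$. There is $h\in C_b^\infty$, depending only on $(t,x_1)$ and periodic in $x_1$, with the following properties.

(i) System \eqref{pde} has a smooth solution $u$ on $(t_*,T]$. Its part $\hat u$ is bounded, whereas $|\bar u(t,0)|\to\infty$ as $t\downarrow t_*$. If $ac\ge0$, then $|\bar u(t,x)|\to\infty$ uniformly in $x$.

(ii) BSDE \eqref{bsde} has no bounded solution.
\end{thm}

If $d=1$ or $bc\le0$, then \eqref{crit} implies one of the three conditions of Theorem \ref{thm:glob}. Hence the two theorems combine as follows.

\begin{cor}\label{cor:crit}
Assume $(\mathscr A1)$, with $n$ even or $\gamma=0$. Suppose that $d=1$ or $bc\le0$, and fix $T>0$. Then \eqref{bsde} has a bounded solution for all data satisfying $(\mathscr A2)$ if and only if \eqref{crit} holds.
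\end{cor}

\section{Global solution: the proof of Theorem \ref{thm:glob}}

Uniqueness follows from Lemma \ref{lem:uniq}. For existence we show that a smooth solution $u$ on $(t_*,T]$ has bounded gradient.

\subsection{A bound on the solution bounds its gradient}

\begin{lem}\label{lem:grad}
For any $a,b,c,\gamma$, a bounded smooth solution of \eqref{pde} on $(t_*,T]$ has bounded gradient.
\end{lem}

\begin{proof}
Otherwise there are points $(t_j,x_j)$ with $t_j\to t_*$ such that $L_j:=|\nabla u(t_j,x_j)|\to\infty$ and $|\nabla u|\le2L_j$ on $[t_j,T]\times\R^d$. The functions $u(t_j+t/L_j^2,\,x_j+x/L_j)$ are uniformly bounded, and their gradients are bounded by $2$. By interior parabolic estimates, a subsequence converges together with its gradient, locally uniformly on $[0,\infty)\times\R^d$. The limit $v$ is a bounded classical solution of
\[
\partial_tv+\tfrac12\Delta v+g(\nabla v)=0,\qquad |\nabla v(0,0)|=1 .
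\]
Let $Y_t:=v(t,W_t)$ and $Z_t:=\nabla v(t,W_t)$. Lemma \ref{lem:bmo} gives $\|Z\|_P<\infty$ on $[0,\infty)$. So the measure $P^\beta$ of its proof is equivalent to $P$ on $\F_\infty$.

By \eqref{mart}, $\psi_\gamma(Y^i-Y^n)$ is a bounded $P^\beta$-martingale. Its limit is measurable for the tail field $\bigcap_t\sigma(W_s:s\ge t)$, which is trivial. Hence this martingale is constant, and $\hat Z=0$. Now $\psi_a(\bar Y)$ is a bounded $P$-martingale, and it is constant for the same reason. Thus $Z=0$, and $\nabla v\equiv0$ by continuity. This is a contradiction.
\end{proof}

\subsection{Estimation of the solution}

It remains to bound $u$. Fix $(t,x)$ with $t>t_*$. For $s\in[t,T]$ let $(Y_s,Z_s)$ be the value of $(u,\nabla u)$ at $(s,x+W_s-W_t)$. The process $Z$ is bounded, so all the changes of measure below are legitimate. Put $K:=|\varphi|_\infty+T|h|_\infty$. By \eqref{ident} and Girsanov's theorem, $|u^i-u^n|\le2K$. So $\hat u$ is bounded. Moreover, for each real $\lambda$,
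\begin{equation}\label{mean}
\bar u(t,x)=E_{\lambda\bar Z}\Big[\bar Y_T+\int_t^T\big((a-\lambda)|\bar Z_s|^2+c[Z_s]^2+\bar h\big)\,ds\Big].
\end{equation}
Let $g_0$ be the generator \eqref{gen} with coefficients $(0,0,0,\gamma)$.

\medskip
{\it Case (i).} If $c=0$, take $\lambda=a$ in \eqref{mean}. Otherwise we may assume $c>0$, because replacing $u$ by $-u$ reverses the signs of all four coefficients. Then $a\le b$. The choice $\lambda=a$ gives $\bar u\ge-K$. For the upper bound, observe that
\[
d\hat Y=-\big(g_0(\hat Z)+\hat h\big)\,ds+\hat Z\,dW^{b\bar Z}.
\]
Lemma \ref{lem:bmo}, applied under $P^{b\bar Z}$, bounds $E_{b\bar Z}\int_t^T[Z_s]^2ds$ uniformly in $(t,x)$. Now take $\lambda=b$ in \eqref{mean}.

\medskip
{\it Case (ii).} Here $\hat u$ is a bounded smooth solution of the system with generator $g_0$ and data $\hat\varphi,\hat h$. By Lemma \ref{lem:grad}, $\nabla\hat u$ is bounded. Take $\lambda=a$ in \eqref{mean}.

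\medskip
{\it Case (iii).} The function $v(r,x):=2u(T-2r,x)$ solves $v_r=v_{xx}+g(v_x)+f$ with $f\in C_b^\infty$. Give $\R^n$ the inner product
\[
\langle z,z'\rangle:=\frac b{2c}\,\bar z\,\bar z'+\frac1n\sum_i\hat z^i\hat z'^i,
\]
and use its norm for the rest of this section. For this inner product $g$ is the gradient of the cubic form
\[
\Psi(z):=\frac{ab}{6c}\,\bar z^3+\frac b2\,\bar z\,[z]^2+\frac\gamma{3n}\sum_i(\hat z^i)^3 .
\]
Hence $p:=v_x$ satisfies $\langle p,g(p)_x\rangle=2\Psi(p)_x$. For $R\ge1$ define the continuous function
\[
M(r):=R^{-1}\sup_{r'\le r}\ \sup_{x_0}\int_{x_0-R}^{x_0+R}|p(r',x)|^2dx .
\]
Let $\chi$ be a standard cutoff, equal to $1$ on $[x_0-R,x_0+R]$ and supported in the interval twice as long. With $D:=\int\chi^4|p_x|^2$, we have
\[
\frac d{dr}\int\chi^4|p|^2+2D=\int(\chi^4)''|p|^2-4\int(\chi^4)'\Psi(p)+2\int\chi^4\langle p,f_x\rangle .
\]
The first and third terms on the right are at most $CR(1+M)$. Also
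\[
|\chi^2p|_\infty^2\le2|\chi^2p|_{L^2}|(\chi^2p)_x|_{L^2}\le C\big((RMD)^{1/2}+M\big),
\]
so the second term is at most $CM|\chi^2p|_\infty\le D+CR^{1/3}M^{5/3}+CM^{3/2}$. Integrating and dividing by $R$, we get
\[
M(r)\le C+C\int_0^r\big(1+M+R^{-2/3}M^{5/3}\big)\,dr',
\]
with $C$ independent of $R$. As long as $M\le R$, Gronwall's inequality gives $M\le C'$, with $C'$ independent of $R$. Choose $R>C'$. Then $M\le C'$ throughout the interval of existence.

Thus the $L^1$ norms of $g(v_x(r,\cdot))$ on unit intervals are uniformly bounded. The heat semigroup at time $r$ maps such a function to one bounded by $C(1+r^{-1/2})$. Duhamel's formula now bounds $v$.

\medskip
In each case $u$ is bounded, and Lemma \ref{lem:grad} completes the proof. \qed

\section{Explosion: the proof of Theorem \ref{thm:expl}}

For $\mu>0$ put $\delta:=1-\mu$ and $Q(p,q):=(\delta p^2+q^2,\,-\mu pq)$. For a function $U=(s,w)$ of $(t,x)\in\R^2$, define the residual
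\[
\cR(U):=U_t-U_{xx}-Q(U_x)=\big(s_t-s_{xx}-\delta s_x^2-w_x^2,\ \ w_t-w_{xx}+\mu s_xw_x\big).
\]
This operator is forward in time. We shall prove the following.

\begin{prop}\label{prop:main}
For every $\mu>0$ there are $t_0>0$ and a smooth function $U=(s,w)$ on $[-t_0,0)\times\R$, periodic in $x$, such that $\cR(U)\in C_b^\infty$, $w$ is bounded, and $s(t,0)\to+\infty$ as $t\uparrow0$. If $\mu\le1$, then $s(t,x)\to+\infty$ uniformly in $x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:expl} from Proposition \ref{prop:main}]
Let $\lambda:=a-b$. The hypothesis says that $c\lambda>0>bc$, so $\mu:=-b/\lambda$ is positive. Also $\delta=a/\lambda$, so $\mu\le1$ exactly when $ac\ge0$. Choose $e\in\R^n$ with $\sum_ie_i=0$ and $\sum_ie_i^2=n$, taking $e_i=\pm1$ if $n$ is even. Then $\gamma(e_i^2-1)=0$ for all $i$.

Multiply $U$ by a cutoff in time which equals $1$ near $0$ and vanishes for $t\le-\frac12\min\{t_0,T-t_*\}$. The residual $(\cR_1,\cR_2)$ still has bounded derivatives of all orders. So it extends smoothly to $t=0$ and, by Borel's lemma, to $t>0$, remaining periodic in $x$. Define
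\[
u^i(t,x):=\frac12\Big(\frac s\lambda+\frac{e_iw}{\sqrt{c\lambda}}\Big),\qquad
h^i(t,x):=\frac14\Big(\frac{\cR_1}\lambda+\frac{e_i\cR_2}{\sqrt{c\lambda}}\Big),
\]
with the right sides evaluated at $((t_*-t)/2,\,x_1)$. Substitution shows that $u$ solves \eqref{pde} on $(t_*,T]$ with $\varphi=0$. This proves (i).

By Lemma \ref{lem:uniq}, a bounded solution would satisfy $Y_t=u(t,W_t)$ for $t>t_*$. Since $W_t$ has full support, $u$ would be bounded. This proves (ii).
\end{proof}

\subsection{Function classes and correction to infinite order}

From now on $\tau:=-t\in(0,t_0]$, where $t_0\le1$ is as small as needed. We fix a smooth even function $\chi$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. The steepness of the layer will be a smooth function $k(t)\ge1$ such that
\begin{equation}\label{K}
k^{-1}=O(\tau^N)\ \text{ for all }N,\qquad \partial_t^j\log k=O(\tau^{-C_j})\ \text{ for all }j\ge1 .
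\end{equation}
On $[-t_0,0)\times[-1,1]$ put $\rho:=(x^2+k^{-2})^{1/2}$, so that $k^{-1}\le\rho\le\sqrt2$. For real $m$, let $\cS^m$ be the class of smooth functions $F$ with
\[
|\partial_t^i\partial_x^jF|\le C_{ij}\,\tau^{-C_{ij}}\rho^{m-j}\qquad\text{for all }i,j\ge0 .
\]
We use the same notation on subintervals of $[-1,1]$. A function is \emph{negligible} if each of its derivatives is $O(k^{-N})$ for all $N$. It then lies in every class $k^\alpha\cS^m$. A smooth function $f(y)$ is a \emph{symbol of order $m$} if $|f^{(j)}(y)|\le C_j(1+|y|)^{m-j}$ for all $j$.

The following rules are direct consequences of the definitions. Rules (S1) and (S3) are unaffected by extra factors $k^\alpha$.

\begin{itemize}
\item[(S1)] The classes $\cS^m$ decrease as $m$ increases. We have $\cS^m\cS^l\subset\cS^{m+l}$, $\partial_t\cS^m\subset\cS^m$, $\partial_x\cS^m\subset\cS^{m-1}$ and $k^{-1}\in\cS^1$.
\item[(S2)] If $f$ is a symbol of order $m$, then $f(kx)\in k^m\cS^m$. Here one uses the formula $\partial_t[f(kx)]=(k'/k)(yf')(kx)$.
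\item[(S3)] Let $F\in\cS^m$. If $m>-1$, then $\int_0^xF\in\cS^{m+1}$. If $m<-1$, then $\int_x^1F\in\cS^{m+1}$ on $x\ge0$.
\item[(S4)] Let $\eta>0$. A function in $k^{-\eta}\cS^m$ which vanishes for $|x|\le\frac14$ lies in $k^{-\eta}\cS^l$ for all $l$. A function lying in $k^{-\eta}\cS^l$ for all $l$ has bounded derivatives of all orders.
\end{itemize}

We also need Borel summation. Let $F_j\in k^{-\eta}\cS^{m_j}$, where $\eta>0$ and $m_j\uparrow\infty$. If $\varepsilon_j\downarrow0$ fast enough, then the locally finite sum $F:=\sum_j\chi(\tau/\varepsilon_j)F_j$ satisfies
\begin{equation}\label{borel}
F-\sum_{j<N}F_j\in k^{-\eta/2}\cS^{m_N}\qquad\text{for every }N .
\end{equation}
Indeed, $|\partial_t^i\chi(\tau/\varepsilon)|\le C_i\tau^{-i}$ uniformly in $\varepsilon$, and $k^{-\eta/2}\tau^{-C}\to0$ for every $C$. So for small $\varepsilon_j$, the derivative $\partial_t^i\partial_x^l$ of the $j$th term is at most $2^{-j}k^{-\eta/2}\rho^{m_N-l}$ whenever $i+l\le j$ and $N\le j$. The finitely many remaining terms with $j\ge N$ lie in the required class. So do the differences $(1-\chi(\tau/\varepsilon_j))F_j$, which vanish for small $\tau$.

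Call a pair of functions \emph{symmetric} if the first is even and the second is odd in $x$. The operator $\cR$ preserves this property. Since $Q$ is quadratic,
\begin{equation}\label{expand}
\cR(U+X)=\cR(U)+X_t-X_{xx}-DQ(U_x)X_x-Q(X_x),
\end{equation}
where
\[
DQ(p,q)=\begin{pmatrix}2\delta p&2q\\-\mu q&-\mu p\end{pmatrix}.
\]

\begin{lem}\label{lem:corr}
Let $\eta>0$ and $m_0>-2$. Write $\cN^m:=k^{-\eta}\cS^m$ and $m_j:=m_0+j\min\{1,m_0+2\}$. Let $U^0$ be smooth and symmetric on $[-t_0,0)\times[-1,1]$, and put $A:=DQ(U^0_x)$. Assume the following.

(a) $\cR(U^0)\in\cN^{m_0}$.

(b) For each $m\in\{m_0,m_1,\dots\}$ and each symmetric $F\in\cN^m$ supported in $|x|\le\frac12$, there is $V\in\cN^{m+1}$, with $V_1$ odd and $V_2$ even, such that $\chi(x)(V_x+AV-F)\in\cN^{m+1}$.

Then there is a symmetric $U$ such that $U-U^0\in k^{-\eta/2}\cS^{m_0+2}$, the function $\partial_x(U-U^0)$ vanishes for $|x|\ge\frac12$, and $\cR(U)$ has bounded derivatives of all orders.
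\end{lem}

\begin{proof}
Suppose that we have a symmetric $U^j$ with $F:=\cR(U^j)\in\cN^{m_j}$ and $U^j-U^0\in\cN^{m_0+2}$. Apply (b) to $\chi F$, and set $X_j:=\int_0^x\chi V$. This function is symmetric, and it lies in $\cN^{m_j+2}$ by (S3). By (b) and (S4),
\begin{equation}\label{step}
\partial_x^2X_j+A\,\partial_xX_j-F=\chi(V_x+AV-\chi F)+\chi'V-(1-\chi^2)F\ \in\ \cN^{m_j+1}.
\end{equation}
Put $U^{j+1}:=U^j+X_j$. By \eqref{expand}, $\cR(U^{j+1})$ is the sum of the negative of \eqref{step}, of $\partial_tX_j\in\cN^{m_j+2}$, and of
\[
-DQ(U^j_x-U^0_x)\,\partial_xX_j-Q(\partial_xX_j)\in\cN^{m_j+m_0+2}.
\]
Hence $\cR(U^{j+1})\in\cN^{m_{j+1}}$, and the induction continues.

The matrix $A$ may be as large as $k$, but \eqref{step} shows that $A\,\partial_xX_j\in\cN^{m_j}$. Choose $\varepsilon_j$ so that \eqref{borel} holds for both sequences $(X_j)$ and $(A\,\partial_xX_j)$, and set
\[
U:=U^0+\sum_j\chi(\tau/\varepsilon_j)X_j .
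\]
For $X:=U-U^N$ we then have $X\in k^{-\eta/2}\cS^{m_N+2}$ and $AX_x\in k^{-\eta/2}\cS^{m_N}$. Applying \eqref{expand} to $U^N+X$ gives $\cR(U)\in k^{-\eta/2}\cS^{m_N}$. Since $N$ is arbitrary, (S4) finishes the proof.
\end{proof}

Note that $U-U^0\to0$ uniformly as $t\uparrow0$, because $m_0+2>0$. It remains to construct $U^0$.

\subsection{The case $\mu>1$: a stationary profile}

{\it Step 1. The approximate solution.}

\medskip
Put $\nu:=\mu-1=-\delta>0$. Let $\omega(y)$ solve $\omega'=(\cos\omega)^\mu$ with $\omega(0)=0$. This function is odd and increases from $-\pi/2$ to $\pi/2$. With $S:=\log\cos\omega$, differentiation gives
\[
\omega''=\mu S'\omega',\qquad S''+\delta S'^2+\omega'^2=0 .
\]
So $(S,\omega)$ is a stationary zero of $\cR$. The even function $\Theta:=e^{-\nu S}\ge1$ satisfies
\[
\Theta'=\nu\sin\omega,\qquad\Theta''=\nu\,\Theta^{-1-2/\nu},\qquad\omega'=\Theta^{-1-1/\nu}.
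\]
Thus $\Theta$ is comparable to $1+|y|$. By induction on the order of the derivative, it is a symbol of order $1$. Let $\eta:=\min\{1/2,1/\nu\}$. Then $y\omega'$ and $(\Theta-y\Theta')'=-y\Theta''$ are symbols of order $-\eta$. Hence $\Theta-y\Theta'$ is a symbol of order $1-\eta$.

Take $k:=e^{1/\tau}$ and
\[
U^0=(s^0,w^0):=\Big(-\frac1\nu\log\frac{\Theta(kx)}k,\ \ \omega(kx)\Big).
\]
Then $s^0(t,0)=1/(\nu\tau)$. At each fixed time $U^0$ is a rescaled and shifted stationary solution. So by (S2),
\begin{equation}\label{res1}
\cR(U^0)=U^0_t=\frac{k'}k\Big(\frac{\Theta-y\Theta'}{\nu\Theta},\ y\omega'\Big)\Big|_{y=kx}\in k^{-\eta}\cS^{-\eta}.
\end{equation}
This is (a), with $m_0=-\eta>-1$.

\medskip
{\it Step 2. The linearized equation.}

\medskip
Let $F\in\cN^m$ be symmetric, with $m\ge m_0$. Solve $V_x+AV=F$ with $V(t,0)=0$. By uniqueness, $V$ has the required parity. For $x\ge0$ we have $s^0_x\le0$, so the diagonal entries $2\delta s^0_x$ and $-\mu s^0_x$ of $A$ are nonnegative. The off-diagonal entries are multiples of $w^0_x\ge0$, and $\int_0^1w^0_x\le\pi/2$. Gronwall's inequality therefore gives
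\[
|V(t,x)|\le C\int_0^x|F|\le Ck^{-\eta}\tau^{-C}\rho^{m+1}.
\]
By (S2), $A\in\cS^{-1}$. The derivative $\partial_t^iV$ solves the same initial value problem, with a right side which by induction on $i$ is $O(k^{-\eta}\tau^{-C}\rho^m)$. So it obeys the same bound as $V$. The derivatives in $x$ are then estimated from the equation. Hence $V\in\cN^{m+1}$, and (b) holds.

\medskip
{\it Step 3. Periodic extension.}

\medskip
Let $U$ be given by Lemma \ref{lem:corr}. On $\frac14\le|x|\le1$, all derivatives of $U^0_t$ are bounded, by \eqref{res1}. Hence so are all derivatives of $U^0$ and of $U$. The function $\chi(x)U$, extended with period $2$, therefore satisfies Proposition \ref{prop:main}.

\subsection{The case $0<\mu\le1$: a growing profile}

Now $\delta\ge0$. The profile is
\[
p(y):=-\tanh(\mu y),\qquad q(y):=1/\cosh(\mu y).
\]
It satisfies
\begin{equation}\label{prof}
p^2+q^2=1,\qquad p'=-\mu q^2,\qquad q'=\mu pq,\qquad p'+\delta p^2+q^2=\delta .
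\end{equation}
For constant $k$, these identities give an exact solution with $U_x=k\,(p,q)(kx)$ and $U_t=(\delta k^2,0)$. Its slope $s_x$ tends to $\mp k$ as $x\to\pm\infty$. So the profile must be matched with a scalar solution outside the layer.

\medskip
{\it Step 1. The outer solution.}

\medskip
We construct $k$ satisfying \eqref{K} and a smooth function $\sigma$ on $[-t_0,0)\times[0,2]$, with $\sigma(t,2-x)=\sigma(t,x)$, such that:
\begin{itemize}
\item[(O1)] $\sigma_t-\sigma_{xx}-\delta\sigma_x^2$ is negligible;
\item[(O2)] $v:=\sigma_x+k$ vanishes at $x=0$, and each derivative of $v$ is $O(k\tau^{-C})$ on $0\le x\le\frac12$;
\item[(O3)] $\sigma\to+\infty$ uniformly as $t\uparrow0$.
\end{itemize}

If $\delta=0$, take the exact caloric function $\sigma:=\tau^{-1/2}e^{(1-x)^2/(4\tau)}$, with $k:=\frac12\tau^{-3/2}e^{1/(4\tau)}$.

If $\delta>0$, put $\kappa:=e^{1/\tau}$. Let $\cT^\alpha$ be the class of smooth functions on $[-t_0,0)\times[0,2]$ each of whose derivatives is $O(\kappa^\alpha\tau^{-C})$. Write $r(\Phi):=\Phi_t-\Phi_{xx}-\Phi_x^2$, and define
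\[
\Phi^0:=\int_{-t_0}^t\kappa^2\,dt'-\kappa x,\qquad\Phi^{j+1}:=\Phi^j-\frac1{2\kappa}\int_0^xr(\Phi^j).
\]
We have $r(\Phi^0)=-\kappa'x\in\cT^1$. Suppose that $r(\Phi^j)\in\cT^{1-j}$ and $\Phi^j-\Phi^0\in\cT^0$. Then $X:=\Phi^{j+1}-\Phi^j$ lies in $\cT^{-j}$, and
\[
r(\Phi^{j+1})=X_t-X_{xx}-2(\Phi^j_x+\kappa)X_x-X_x^2\in\cT^{-j}.
\]
Summing the corrections with cutoffs in time, as in \eqref{borel}, we obtain $\Phi$ with $\Phi-\Phi^j\in\cT^{1-j}$ for all $j$. Hence $\Phi-\Phi^0\in\cT^0$, and $r(\Phi)\in\cT^{2-j}$ for all $j$.

Put $\Phi^*(t,x):=\Phi(t,2-x)$ and
\[
\sigma:=\delta^{-1}\log\big(e^\Phi+e^{\Phi^*}\big),\qquad k(t):=-\sigma_x(t,0).
\]
On $0\le x\le\frac12$ we have $\Phi-\Phi^*\ge\kappa/2$ for small $\tau$. So $\delta\sigma-\Phi$ lies in every $\cT^\alpha$ there. It follows that $k-\kappa/\delta$ and $v$ lie in $\cT^0$ there, which gives \eqref{K} and (O2). Next,
\[
\delta\big(\sigma_t-\sigma_{xx}-\delta\sigma_x^2\big)=\frac{e^\Phi r(\Phi)+e^{\Phi^*}r(\Phi^*)}{e^\Phi+e^{\Phi^*}} .
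\]
Each derivative of the two weights on the right is bounded by a power of $\kappa$, so (O1) holds. Finally, $\int_{-t_0}^t\kappa^2\ge e^{-2}\tau^2\kappa^2$ for small $\tau$, which gives (O3).

\medskip
{\it Step 2. The approximate solution.}

\medskip
For $0\le x\le1$ define $U^0=(s^0,w^0)$ by
\begin{align*}
s^0&:=\sigma-\int_x^1\Big[\chi(x')\,k\big(1+p(kx')\big)-\chi(kx')\,v(t,x')\Big]dx',\\
w^0&:=\int_0^x\chi(x')\,k\,q(kx')\,dx' .
\end{align*}
Both integrals are bounded. From here on $p$ and $q$ stand for $p(kx)$ and $q(kx)$. For $x\le1/(4k)$ we have $U^0_x=k(p,q)$ exactly. So $U^0$ extends to a smooth symmetric function on $|x|\le1$, and it suffices to estimate on $x\ge0$. For $x\ge\frac12$ we have $s^0=\sigma$ and $w^0_x=0$. For $0\le x\le\frac12$, up to negligible terms,
\begin{equation}\label{grad0}
U^0_x=(kp+\tilde v,\ kq),\qquad\text{where }\ \tilde v:=(1-\chi(kx))\,v .
\end{equation}
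By (O2), $v$ and $\tilde v$ belong to $k\cS^1$ on this interval.

Let $\cL^\alpha:=\bigcap_{l\ge0}k^{\alpha-l}\cS^{-l}$ on $x\ge0$. These are functions of size $k^\alpha$, up to powers of $\tau$, which decay rapidly in $kx$. The rules above give
\[
\cL^\alpha\cdot k\cS^1\subset\cL^\alpha,\qquad\partial_t\cL^\alpha\subset\cL^\alpha,\qquad\partial_x\cL^\alpha\subset\cL^{\alpha+1},\qquad\int_x^1\cL^\alpha\subset\cL^{\alpha-1}.
\]
The functions $1+p$, $q$ and $\chi(kx)$ lie in $\cL^0$. Hence so do
\[
v-\tilde v,\qquad v+p\tilde v=(v-\tilde v)+(1+p)\tilde v,\qquad q\tilde v,\qquad s^0-\sigma .
\]
Also $w^0_t\in\cL^0$, since it differs from $k'xq$ by a negligible term.

Now use (O1), \eqref{prof} and \eqref{grad0}. The terms of order $k^2$ cancel, and on $0\le x\le\frac12$ we find, up to negligible terms,
\begin{align*}
\cR_1(U^0)&=(s^0-\sigma)_t+(v-\tilde v)_x-2\delta k(v+p\tilde v)+\delta(v-\tilde v)(v+\tilde v),\\
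\cR_2(U^0)&=w^0_t+\mu k\,q\tilde v .
\end{align*}
On $\frac12\le x\le1$ the residual is negligible. Therefore $\cR(U^0)\in\cL^1\subset k^{-1/4}\cS^{-5/4}$. This is (a), with $\eta=\frac14$ and $m_0=-\frac54$. Note that $m_1=-\frac12$, so no $m_j$ equals $-1$.

\medskip
{\it Step 3. Two scalar equations.}

\medskip
Let $\vartheta>0$ and $G\in\cN^m$. On $0\le x\le1$ consider the problems
\begin{align}
B_x-\vartheta kpB&=G,\qquad B(t,0)=0,\label{out}\\
B_x+\vartheta kpB&=G,\qquad B(t,1)=0,\label{in}
\end{align}
where in \eqref{in} we assume that $G$ vanishes for $x\ge\frac12$. We claim that in both cases $B\in k^{-1}\cN^m$.

In the direction of integration, the propagator from $x'$ to $x$ is a power of a ratio of hyperbolic cosines, and is at most $Ce^{-\vartheta k|x-x'|}$. The ratio $\rho(t,x')/\rho(t,x)$ and its inverse are at most $1+k|x-x'|$. Hence $|B|\le Ck^{-1-\eta}\tau^{-C}\rho^m$.

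For the derivatives, argue by induction on $i+j$, using $kp\in k\cS^0$. The function $\partial_t^i\partial_x^jB$ solves the same differential equation, with right side $O(k^{-\eta}\tau^{-C}\rho^{m-j})$. Its boundary value is zero in \eqref{in}, and also in \eqref{out} when $j=0$. In \eqref{out} with $j\ge1$, the boundary value is
\[
\partial_t^i\partial_x^{j-1}(G+\vartheta kpB)\big|_{x=0}=O\big(k^{-1-\eta}\tau^{-C}\rho^{m-j}\big),
\]
because $\rho=k^{-1}$ at $x=0$. The bounds on the propagator now give the claim.

\medskip
{\it Step 4. The linearized equation.}

\medskip
Let $F$ be as in (b). We solve $V_x+k\,DQ(p,q)V=F$ exactly. Write
\[
V_1=pB_1+qB_2,\qquad V_2=qB_1-pB_2 .
\]
By \eqref{prof} and $\delta=1-\mu$, the system becomes triangular:
\begin{align*}
\partial_xB_1+2\delta kpB_1&=G_1:=pF_1+qF_2,\\
\partial_xB_2-\mu kpB_2&=G_2:=qF_1-pF_2+(\mu-2)kqB_1 .
\end{align*}
The function $G_1\in\cN^m$ is odd, so every solution $B_1$ is even. If $\delta>0$, take the solution of \eqref{in}, which lies in $k^{-1}\cN^m\subset\cN^{m+1}$. If $\delta=0$, take $B_1=\int_0^xG_1$ when $m>-1$, and $B_1=-\int_x^1G_1$ when $m<-1$. Then $B_1\in\cN^{m+1}$ by (S3).

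In all cases $qB_1\in k^{-1}\cN^m$, since $kq\in\cS^{-1}$. So $G_2$ is even and lies in $\cN^m$. Take for $B_2$ the solution of \eqref{out}. It is odd and lies in $k^{-1}\cN^m$. Consequently $V$ has the required parity, and
\[
V\in\cN^{m+1},\qquad\delta V_1\in k^{-1}\cN^m,\qquad V_2\in k^{-1}\cN^m .
\]
By \eqref{grad0}, on $0\le x\le\frac12$ and up to negligible terms,
\[
V_x+AV-F=\tilde v\,(2\delta V_1,\ -\mu V_2)\in k\cS^1\cdot k^{-1}\cN^m\subset\cN^{m+1}.
\]
This proves (b).

\medskip
{\it Step 5. Periodic extension.}

\medskip
Let $U=(s,w)$ be given by Lemma \ref{lem:corr}. Near $x=1$, the functions $s-\sigma$ and $w$ depend only on $t$, and $\sigma$ is even about $x=1$. The same holds near $x=-1$, with $\sigma(t,-x)$ in place of $\sigma$. So repeated even reflection of both components across $x=\pm1$ gives a smooth function of period $4$. Reflections commute with $\cR$, so its residual lies in $C_b^\infty$. Finally, $w$ and $s-\sigma(t,|x|)$ are bounded on $|x|\le1$, and (O3) gives $s\to+\infty$ uniformly. This completes the proof of Proposition \ref{prop:main}, and of Theorem \ref{thm:expl}. \qed

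\section{Application to a two-player game}

Two players choose $\R^d$-valued predictable controls $\alpha^1,\alpha^2$ with $\|\alpha^i\|_P<\infty$. The state $W$ then has drift $\alpha^1+\alpha^2$ under $P^{\alpha^1+\alpha^2}$. Fix real numbers $\theta\ne\pm1$ and $\ell$. With $j:=3-i$, player $i$ minimizes
\begin{gather*}
J^i(\alpha):=E_{\alpha^1+\alpha^2}\Big[\varphi^i(W_T)+\int_0^T\big(L^i(\alpha_t)+h^i(t,W_t)\big)\,dt\Big],\\
L^i(\alpha):=\tfrac12|\alpha^i|^2+\theta\,\alpha^i\cdot\alpha^j+\tfrac\ell2|\alpha^j|^2 .
\end{gather*}
For $\ell=0$ this is the game of \cite{BF1,XZ} mentioned in Section 1. Call the game \emph{solvable} if it has a Nash equilibrium for all data satisfying $(\mathscr A2)$.

\begin{cor}\label{cor:game}
Let $d\ge1$ and $T>0$.

(i) If $|\theta|<1$, the game is solvable if and only if
\[
0\le1+\ell-2\theta\le\frac{4(1-\theta)}{3+\theta}.
\]
For $\theta=0$ this condition reads $-1\le\ell\le\frac13$.

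(ii) If $\ell=0$, the game is solvable if and only if $\theta\notin(\frac12,1)$.

In these solvable cases the equilibrium is unique.
\end{cor}

\begin{proof}
For a pair of controls $\alpha$, the conditional remaining costs $Y^i$ are bounded, by Lemma \ref{lem:kaz}(ii). Martingale representation under $P^{\alpha^1+\alpha^2}$ gives
\[
dY^i=-\big(L^i(\alpha)+Z^i\cdot(\alpha^1+\alpha^2)+h^i\big)\,dt+Z^i\,dW .
\]
It\^o's formula for $|Y|^2$ under that measure, and Lemma \ref{lem:kaz}(ii), show that $\|Z\|_P<\infty$. Thus $\alpha_*^i:=-Z^i-\theta\alpha^j$ is an admissible control. If player $i$ switches to $\tilde\alpha^i$, her cost changes by
\[
\tfrac12E_{\tilde\alpha^i+\alpha^j}\int_0^T\big(|\tilde\alpha^i-\alpha_*^i|^2-|\alpha^i-\alpha_*^i|^2\big)\,dt .
\]
So $\alpha$ is an equilibrium exactly when $\alpha^i+\theta\alpha^j=-Z^i$ for $i=1,2$, that is, when
\[
\alpha^i=-\frac{\bar Z}{1+\theta}-\frac{\hat Z^i}{1-\theta}.
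\]
Substituting this into the equation for $Y$ gives \eqref{bsde}, with $n=2$ and
\[
a=\frac{\Lambda-4}{2(1+\theta)^2},\qquad b=-\frac\Lambda{1-\theta^2},\qquad c=\frac\Lambda{2(1-\theta)^2},\qquad\Lambda:=1+\ell-2\theta .
\]
Conversely, by Lemma \ref{lem:bmo}, each bounded solution defines admissible controls through the same formula, and these form an equilibrium. So equilibria correspond to bounded solutions. We compute
\[
bc=-\frac{\Lambda^2}{2(1-\theta)^3(1+\theta)},\qquad ac-bc=\frac{\Lambda\big[(3+\theta)\Lambda-4(1-\theta)\big]}{4(1+\theta)^2(1-\theta)^3}.
\]
If $|\theta|<1$ and $\Lambda\ne0$, then $bc<0$. If $\Lambda=0$, then $bc=ac=0$. So (i) follows from Corollary \ref{cor:crit}.

If $\ell=0$, the bracket equals $-(1+\theta+2\theta^2)$, which is negative. So $ac-bc>0$ exactly when $\frac12<\theta<1$. In that range $bc<0$, and Theorem \ref{thm:expl} applies. Outside it, Theorem \ref{thm:glob}(i) applies. Uniqueness is part of Theorem \ref{thm:glob}.
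\end{proof}

\end{document}
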